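\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
{\theorembodyfont{\rmfamily}
\newtheorem{rmk}[thm]{Remark}
}

\newcommand{\qed}{\hfill \mbox{\raggedright \rule{.07in}{.1in}}}
\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}
\newenvironment{pfof}[1]{\vspace{1ex}\noindent{\bf Proof of #1}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}

\newcommand{\B}{{\mathcal B}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\def\eps{\varepsilon}

\begin{document}

\title{A short proof of the pressure relation for infinite equilibrium measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\phi$ be a null recurrent potential for a system with an inducing scheme $F=f^\tau$ whose tails satisfy
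$\mu_{\bar\phi}(\tau>n)\sim cn^{-\beta}$, $\beta\in(0,1)$. Bruin, Terhesiu \& Todd related the pressure
$P(\phi+s\psi)$ to $P(\overline{\phi+s\psi})^{1/\beta}$, with error terms.
We derive this relation from one elementary inequality, obtained by comparing the eigenmeasures of two transfer
operators. It uses neither spectral perturbation theory nor derivatives of eigenvalues.
The argument asks less of the tails and improves the error exponent.
It also shows that the original statement has to be corrected: in its constants, by a second order term when
$\beta$ is close to $1$, and by an explicit cross term when $\psi$ has heavy tails.
Examples show that each correction is necessary.
\end{abstract}

\section{Introduction}\label{sec:intro}

To a dynamical system $(X,f)$ and a potential $\phi:X\to[-\infty,\infty)$ one associates the pressure
\begin{equation}\label{eq:Pvar}
P(\phi)=\sup_\nu\left\{h_\nu(f)+\int\phi\,d\nu\right\},
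\end{equation}
where $\nu$ runs over the $f$-invariant probability measures with $\int\phi\,d\nu>-\infty$.
Given a second potential $\psi$, the behaviour of $s\mapsto P(\phi+s\psi)$ at $s=0$ decides whether there is a
phase transition, and of which order. If $f$ is not uniformly hyperbolic, one usually passes to an induced map
$F=f^\tau$ and to induced potentials $\bar\chi=\sum_{j=0}^{\tau-1}\chi\circ f^j$.
One must then recover the original pressure from the induced one.

For $\phi$ with zero pressure and a finite equilibrium measure, Sarig \cite[Theorem 8]{S06} gave conditions under
which the two pressures are asymptotically proportional. For null recurrent $\phi$ the mean inducing time is
infinite, and a power law takes the place of proportionality. The model case is the Pomeau-Manneville map,
studied by Lopes \cite{L93}. The general result is due to Bruin, Terhesiu \& Todd \cite{BTT19}, and
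related results for flows were later obtained along the same lines in \cite{BTT21,ITT23}.
Our purpose is to give a short proof of the main theorem of \cite{BTT19}.
All statements about that paper refer to its arXiv version.

\subsection{Main results}

Suppose that $P(\phi)=0$ and that the induced measure $\mu=\mu_{\bar\phi}$ has tails
$\mu(\tau>n)\sim cn^{-\beta}$. Throughout, we abbreviate
$$
p=P(\phi+s\psi),\qquad q=P(\overline{\phi+s\psi}).
$$
Under hypotheses recalled in Section~\ref{sec:setup}, and provided that $p>0$ and $s=O(p^a)$ for some $a>0$,
Theorem~4.1 of \cite{BTT19} asserts that as $s\searrow0$,
\begin{equation}\label{eq:BTT}
p=(Cq)^{1/\beta}\left(1-C_0C^{1/\beta}q^{(1-\beta)/\beta}+O(q^{\beta a-\eps})\right).
\end{equation}
Two classes of $\psi$ are allowed: slowly growing ones, (H2)(i), and ones with heavy negative tails, (H2)(ii).
The proof in \cite{BTT19} constructs the leading eigenvalues and eigenfunctions of a two-parameter family of
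transfer operators $R(u,s)$. It estimates the $u$-derivatives of the operators, the eigenfunctions and the
remainders, uses a differentiated tail expansion from \cite{T15}, and then integrates over $u\in[0,p]$.

We look only at the two endpoints $A=R(0,s)$ and $B=R(p,s)$. Their eigenvalues are known in advance:
they are $e^q$ and $1$. Comparing the two eigenmeasures (Lemma~\ref{lem:compare}) gives
\begin{equation}\label{eq:idea}
e^q-1=\int e^{s\bar\psi}(1-e^{-p\tau})\,d\mu+O(\eta\,\|A-B\|),
\end{equation}
where $\eta$ is the larger of the distances from $A$ and $B$ to the unperturbed operator.
Since $\|A-B\|=O(p^\beta)$ and $\eta\to0$, only a Laplace transform is left to expand.

We do not prove \eqref{eq:BTT} word for word, because it is false as printed.
Theorem~\ref{thm:main} proves it for both classes of $\psi$, with a better error exponent,
after the following three corrections.
\begin{enumerate}
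\item The constant is $C=(c\Gamma(1-\beta))^{-1}$ rather than $(c\beta\Gamma(1-\beta))^{-1}$,
and $C_0$ need not be positive.
\item A term $O(q^{2(1-\beta)/\beta})$ must be added inside the bracket. This matters only for $\beta$ close to $1$.
\item Under (H2)(ii), $q$ must be replaced by $q+W$, where $W$ is the explicit integral \eqref{eq:W}.
This does not affect the leading order unless $\int\bar\psi\,d\mu=0$ (Proposition~\ref{prop:leading}).
\end{enumerate}
Section~\ref{sec:ex} shows by example that none of these can be avoided. Theorem~\ref{thm:bounds} is the
corresponding version of \cite[Theorem 4.2]{BTT19}, for tails that are only comparable to $n^{-\beta}$.

The operators $R(u,s)$, the use of the equation $P(\overline{\phi+s\psi-p})=0$, and the quantity $W$
(treated there as a remainder) all come from \cite{BTT19}. Approximating a leading eigenvalue by the corresponding
integral for independent variables is a standard method, see \cite{AD01,G10}.
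Controlling a perturbed invariant measure through the Poisson equation is an idea from Markov chain theory,
see Schweitzer \cite{Sc68} and Glynn \& Meyn \cite{GM96}. An inequality like Lemma~\ref{lem:compare} also
follows from second derivative bounds in analytic perturbation theory, such as those of Kloeckner \cite{K17}.
Our contribution is the direct route through \eqref{eq:idea}, together with the corrections.
The only external result used in the proofs is the Ruelle-Perron-Frobenius Theorem.

\section{Preliminaries}\label{sec:prelim}

{\bf Notation:} Both $x\ll y$ and $x=O(y)$ mean that $|x|/y$ is bounded. We write $x\asymp y$ if
$x\ll y\ll x$, and $x\sim y$ if $x/y\to1$. The parameter $s$ is always positive and small, and implied constants do
not depend on $s$, $u$ or $n$. For a measure $\nu$ we put $\nu(v)=\int v\,d\nu$.

\subsection{Thermodynamic formalism for Markov maps}

Let $F:Y\to Y$ be a topologically mixing Markov map with countable partition $\{Y_i\}$, identified with its symbolic
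coding. We assume the {\em big image and preimage} property (BIP): there is a finite set of states such that every
state can be both preceded and followed by one of them.
Let $V_n(\chi)$ be the supremum of the oscillations of $\chi:Y\to\R$ on $n$-cylinders, and write $\chi\in SV$ if
$\sum_{n\ge1}V_n(\chi)<\infty$. For such $\chi$, let $L_\chi v(x)=\sum_{Fy=x}e^{\chi(y)}v(y)$ and let $P(\chi)$ be the
Gurevich pressure, which agrees with the variational pressure for $F$ when $L_\chi1$ is bounded \cite{S99}.
We need the Ruelle-Perron-Frobenius (RPF) Theorem in the following form, see \cite{S03} and also \cite{MU01,S99}.

\begin{thm}\label{thm:RPF}
Let $\chi\in SV$. Then $P(\chi)<\infty$ if and only if $L_\chi1$ is bounded. In that case there are a probability
measure $m_\chi$ and a continuous function $h_\chi$, bounded away from $0$ and $\infty$, such that
$L_\chi^*m_\chi=e^{P(\chi)}m_\chi$ and $L_\chi h_\chi=e^{P(\chi)}h_\chi$.
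\end{thm}

\section{Abstract set-up}\label{sec:setup}

\subsection{Basic assumptions on $f$ and $\phi$}

Let $F=f^\tau:Y\to Y$ be an induced map as in Section~\ref{sec:prelim}, with $\tau:Y\to\N$ constant on each $Y_i$.
It need not be a first return map. We assume that $\bar\phi\in SV$ and $P(\phi)=P(\bar\phi)=0$.
With $h=h_{\bar\phi}$ suitably scaled, $d\mu=h\,dm_{\bar\phi}$ is an $F$-invariant probability measure.
Its transfer operator $Rv=h^{-1}L_{\bar\phi}(hv)$ satisfies $R1=1$ and $\mu(Rv)=\mu(v)$. Set
$$
R_nv=R(1_{\{\tau=n\}}v),\qquad R(u,s)v=R(e^{s\bar\psi-u\tau}v).
$$

If $g\in SV$ and $T=R(e^g\,\cdot\,)$ has $T1$ bounded, then Theorem~\ref{thm:RPF} applies to $\bar\phi+g$.
Normalising $h\,dm_{\bar\phi+g}$, we obtain a probability measure $\nu_T$ such that
\begin{equation}\label{eq:eigen}
\nu_T(Tv)=e^{P(\bar\phi+g)}\,\nu_T(v)\qquad\text{for all bounded measurable }v.
\end{equation}

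Fix $\theta\in(0,1)$ and let $d_\theta(x,y)=\theta^n$, where $n\ge0$ is least such that $F^nx$ and $F^ny$ lie in
different partition elements. Let $|v|_{\theta,i}$ be the $d_\theta$-Lipschitz constant of $v$ on $Y_i$.
The Banach space $\B$ consists of the functions with
$\|v\|=\sup|v|+\sup_i|v|_{\theta,i}<\infty$. Note that $\|1\|=1$ and $\|vw\|\le\|v\|\,\|w\|$, and that probability
measures have norm $1$ in $\B^*$. As in \cite{BTT19}, the following properties are assumed throughout,
with $\beta\in(0,1)$.
\begin{itemize}
\item[\bf (P1)] Each $R_n$ is bounded on $\B$, and $\sum_{j\ge n}\|R_j\|\ll n^{-\beta}$.
\item[\bf (P2)] $1$ is an isolated, algebraically simple eigenvalue of $R:\B\to\B$.
\end{itemize}
They hold for mixing Gibbs-Markov maps with the tails below, see \cite{AD01,S02}.

\subsection{Assumptions on the tails and on $\psi$: (H1) and (H2)}

We use one of two tail conditions.
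\begin{itemize}
\item[\bf (H1)(a)] $C_2n^{-\beta}\le\mu(\tau>n)\le C_1n^{-\beta}$, where $C_1\ge C_2>0$.
\item[\bf (H1)(b)] $\mu(\tau>n)=cn^{-\beta}+O(n^{-2\beta})$, where $c>0$.
\end{itemize}
Under (H1)(b), put $H(x)=\mu(\tau>x)-cx^{-\beta}$ for $x>0$. Let $c_H=\int_0^\infty H(x)\,dx$ if $\beta>\frac12$,
and $c_H=0$ otherwise. The condition on $\psi$ is as follows.
\begin{itemize}
\item[\bf (H2)] $\bar\psi\in SV$, and for small $s$ the scheme is {\em liftable}, that is,
$P(\bar\phi+s\bar\psi-p\tau)=0$. In addition, one of the following holds.
\begin{itemize}
\item[\bf (i)] For some $\gamma\in(0,\beta)$, the operators $\Delta_nv=R_n((e^{s\bar\psi}-1)v)$ satisfy
$\|\Delta_n\|\ll s\,n^\gamma\|R_n\|$.
\item[\bf (ii)] $\bar\psi=C'-\psi_0$, where $C'>0$, $0\le\psi_0\ll\tau$ and
$|\psi_0|_{\theta,i}\ll1+\inf_{Y_i}\psi_0$.
\end{itemize}
\end{itemize}

\begin{rmk}
Our (H1)(b) is weaker than that of \cite{BTT19}, which also has a bounded variation condition on the remainder.
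Their reinducing assumption, and the integrability of $\bar\psi$ in (H2)(i), are not needed.
The exponent $\gamma$ in (H2)(i) is called $\eps$ there and is taken arbitrarily small in the proof.
Our (H2)(ii) contains their range $\psi_0\ll\tau^\gamma$, $\gamma\in[\beta,1]$, and its last clause makes
``piecewise H\"older'' precise; it holds in particular if $\sup_i|\psi_0|_{\theta,i}<\infty$.
Finally, \cite{BTT19} sums variations from $n=2$ but uses the Gibbs property, which forces $V_1<\infty$.
\end{rmk}

\section{Results on the asymptotics of the pressure function}\label{sec:results}

In this section we assume (H2), that $\psi$ is bounded above, that $p>0$ for $s>0$, and that
$s\ll p^a$ for some $a>0$. In case (H2)(i) we take $\gamma<a$.
By \eqref{eq:Pvar} we have $p\le s\sup\psi$, so
\begin{equation}\label{eq:ps}
p\ll s\ll p^a\qquad\text{and hence}\qquad a\le1.
\end{equation}
Define
\begin{equation}\label{eq:W}
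W=\int(1-e^{s\bar\psi})(1-e^{-p\tau})\,d\mu,
\end{equation}
and define $r=r(s)$ and $\kappa\in(0,1]$ by
$$
\begin{array}{lll}
r=q,&\kappa=\min\{1,(a-\gamma)/\beta\}&\text{under (H2)(i)},\\[1mm]
r=q+W,\quad&\kappa=a&\text{under (H2)(ii)}.
\end{array}
$$

\begin{thm}\label{thm:main}
Assume (H1)(b), and set $C=(c\Gamma(1-\beta))^{-1}$ and $C_0=c_H/\beta$. Then, as $s\searrow0$,
$$
P(\phi+s\psi)=(Cr)^{1/\beta}(1+Q(s)),
$$
where for every $\eps>0$,
$$
Q(s)=-C_0C^{1/\beta}r^{(1-\beta)/\beta}+O(r^{2(1-\beta)/\beta})+O(r^{\kappa-\eps}).
$$
\end{thm}

\begin{thm}\label{thm:bounds}
Assume (H1)(a), and set $C_j^*=(C_j\Gamma(1-\beta))^{-1}$ for $j=1,2$. Then, as $s\searrow0$,
$$
(C_1^*r)^{1/\beta}(1+o(1))\le P(\phi+s\psi)\le(C_2^*r)^{1/\beta}(1+o(1)).
$$
\end{thm}

The next result says when $W$ can be ignored to leading order.

\begin{prop}\label{prop:leading}
Under (H2)(ii), $\bar\psi$ is integrable and $\mu(\bar\psi)\ge0$. If $\mu(\bar\psi)>0$, then $W=o(q)$.
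In that case $p\sim(Cq)^{1/\beta}$ in Theorem~\ref{thm:main}, and Theorem~\ref{thm:bounds} holds with $q$ in place of $r$.
\end{prop}

\begin{rmk}\label{rmk:compare}
The exponent $\kappa$ is at least the exponent $\beta a$ of \eqref{eq:BTT}. This is clear under (H2)(ii).
Under (H2)(i) it holds as soon as $\gamma\le a(1-\beta^2)$, and Section~\ref{ssec:heavy} shows that \eqref{eq:BTT} can
fail for larger $\gamma$. The term $O(r^{2(1-\beta)/\beta})$ is absorbed by $O(r^{\beta a-\eps})$ whenever
$2(1-\beta)\ge\beta^2a$, for instance if $\beta\le\frac23$.
For $\beta\le\frac12$ the term containing $C_0$ is absorbed too, so any value of $C_0$ will do.
Under (H2)(ii), if $W\ll q^{1+\beta a}$, then $r$ can be replaced by $q$ at the cost of an error $O(q^{\beta a})$.
\end{rmk}

\section{Eigenmeasures of $R(u,s)$ and the induced pressure}\label{sec:proof}

We begin with the comparison inequality. By (P2), $I-R$ is invertible on the invariant subspace
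$\{v\in\B:\mu(v)=0\}$. So there is $K>0$ such that every $w\in\B$ can be written as
\begin{equation}\label{eq:poisson}
w=\mu(w)+z-Rz\qquad\text{with }\|z\|\le K\|w\|.
\end{equation}

\begin{lemma}\label{lem:compare}
For $T=A,B$, let $T$ be a bounded operator on $\B$ and $\nu_T$ a probability measure with
$\nu_T(Tv)=\lambda_T\nu_T(v)$ for all $v\in\B$. If $\eta:=\max\{\|A-R\|,\|B-R\|\}\le1/(6K)$, then
$$
|\lambda_A-\lambda_B-\mu((A-B)1)|\le6K\eta\,\|A-B\|.
$$
\end{lemma}

\begin{proof}
Put $E_T=T-R$ and take $w,z$ as in \eqref{eq:poisson}. The eigenvalue equation with $v=1$ gives
$\lambda_T=1+\nu_T(E_T1)$. With $v=z$ it then gives
\begin{equation}\label{eq:key}
\nu_T(w)-\mu(w)=\nu_T(z-Rz)=\nu_T(E_Tz)-\nu_T(E_T1)\,\nu_T(z).
\end{equation}
In particular, $\|\nu_B-\mu\|_{\B^*}\le2K\eta$. Let $d=\|\nu_A-\nu_B\|_{\B^*}\le2$. For all $v\in\B$,
$$
|\nu_A(E_Av)-\nu_B(E_Bv)|\le(\eta d+\|A-B\|)\,\|v\|.
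$$
Subtracting the two instances of \eqref{eq:key} and using this with $v=z$ and $v=1$, we find
$d\le K(3\eta d+2\|A-B\|)$. Hence $d\le4K\|A-B\|$. The lemma now follows from
$$
\lambda_A-\lambda_B-\mu((A-B)1)=(\nu_A-\nu_B)(E_A1)+(\nu_B-\mu)((A-B)1),
$$
whose two terms are bounded by $4K\eta\|A-B\|$ and $2K\eta\|A-B\|$ respectively.
\end{proof}

The norm estimates needed to apply this are routine.

\begin{lemma}\label{lem:norms}
Let $0<u\le1$. Under (H2)(i),
\begin{gather*}
\|R(0,s)-R\|\ll s,\qquad\|R(0,s)-R(u,s)\|\ll u^\beta+su^{\beta-\gamma},\\
\int(1-e^{s\bar\psi})(1-e^{-u\tau})\,d\mu\ll su^{\beta-\gamma}.
\end{gather*}
Under (H2)(ii), $\|R(0,s)-R\|\ll s^\beta$ and $\|R(0,s)-R(u,s)\|\ll u^\beta$.
\end{lemma}

\begin{proof}
Summing over dyadic blocks and using (P1), for $0\le\alpha<\beta$ and $0<t\le1$ we have
\begin{equation}\label{eq:dyadic}
\sum_{n\ge1}n^\alpha\min\{1,tn\}\|R_n\|\ll\sum_{k\ge0}2^{k(\alpha-\beta)}\min\{1,2^kt\}\ll t^{\beta-\alpha}.
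\end{equation}
With $\Delta_n$ as in (H2), the three quantities to be estimated are
$$
\sum_n\Delta_n,\qquad\sum_n(1-e^{-un})(R_n+\Delta_n),\qquad-\sum_n(1-e^{-un})\mu(\Delta_n1).
$$
Since $1-e^{-un}\le\min\{1,un\}$, case (i) is \eqref{eq:dyadic} with $\alpha\in\{0,\gamma\}$ and $t\in\{1,u\}$.

In case (ii), suppose that $\tau=n$ on $Y_i$ and put $m=\inf_{Y_i}\psi_0\ll n$. On $Y_i$ we have
$|e^{s\bar\psi}-1|\ll\min\{1,sn\}$ and $|e^{s\bar\psi}|_{\theta,i}\ll s(1+m)e^{-sm}\ll\min\{1,sn\}$.
Therefore $\|\Delta_n\|\ll\min\{1,sn\}\|R_n\|$, and we use \eqref{eq:dyadic} with $\alpha=0$ and $t\in\{s,u\}$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and \ref{thm:bounds}}

\begin{pfof}{Theorem~\ref{thm:main}}
Take $A=R(0,s)$ and $B=R(p,s)$. By \eqref{eq:eigen} and liftability, they have eigenmeasures with eigenvalues
$e^q$ and $1$. Writing $\Psi(u)=\int(1-e^{-u\tau})\,d\mu$, we have $\mu((A-B)1)=\Psi(p)-W$.

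By Lemma~\ref{lem:norms} and \eqref{eq:ps}, $\|A-B\|\ll p^\beta$ in both cases of (H2); in case (i) this uses
$\gamma<a$. Moreover, $\eta\ll s+p^\beta$ in case (i) and $\eta\ll s^\beta$ in case (ii).
So Lemma~\ref{lem:compare} applies for small $s$. It shows first that $q\ll p^\beta$, so that
$e^q-1=q+O(p^{2\beta})$, and then that
$$
q+W=\Psi(p)+O(\eta p^\beta+p^{2\beta}).
$$
In case (i), Lemma~\ref{lem:norms} also gives $W\ll sp^{\beta-\gamma}$. Inserting $s\ll p^a$, we get in both cases
\begin{equation}\label{eq:scalar}
r=\Psi(p)+O(p^{\beta(1+\kappa)}).
\end{equation}

The rest is calculus. By Fubini's Theorem,
\begin{equation}\label{eq:laplace}
\Psi(u)=u\int_0^\infty e^{-ux}\mu(\tau>x)\,dx=\frac{u^\beta}{C}+u\int_0^\infty e^{-ux}H(x)\,dx.
\end{equation}
By (H1)(b), $H(x)\ll\min\{x^{-\beta},x^{-2\beta}\}$ on $(0,\infty)$. If $\beta>\frac12$, the last term of
\eqref{eq:laplace} differs from $c_Hu$ by $O(u\int_0^\infty\min\{1,ux\}x^{-2\beta}dx)=O(u^{2\beta})$.
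If $\beta\le\frac12$ and $\eps>0$ is small, it is $O(u\int_0^\infty e^{-ux}x^{\eps-2\beta}dx)=O(u^{2\beta-\eps})$. Thus
\begin{equation}\label{eq:Psi}
\Psi(u)=u^\beta/C+c_Hu+O(u^{2\beta-\eps}).
\end{equation}
Combined with \eqref{eq:scalar}, this gives $Cr=p^\beta(1+Cc_Hp^{1-\beta}+O(p^{\beta\kappa-\eps}))$.
In particular $r>0$ for small $s$. With $y=(Cr)^{1/\beta}$ we obtain
$$
p/y=1-C_0Cp^{1-\beta}+O(p^{2-2\beta}+p^{\beta\kappa-\eps}).
$$
It follows that $p\sim y$ and $p^{1-\beta}=y^{1-\beta}+O(y^{2-2\beta}+y^{\beta\kappa-\eps})$.
So $p$ may be replaced by $y$ on the right hand side. As $Cy^{1-\beta}=C^{1/\beta}r^{(1-\beta)/\beta}$ and $\eps$ is
arbitrary, this is the stated formula.
\end{pfof}

\begin{pfof}{Theorem~\ref{thm:bounds}}
The proof of \eqref{eq:scalar} did not use (H1). Under (H1)(a), the first equality in \eqref{eq:laplace} places
$\Psi(u)$ between $u^\beta/C_2^*+o(u^\beta)$ and $u^\beta/C_1^*+o(u^\beta)$. Now solve for $p$.
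\end{pfof}

\subsection{Proof of Proposition~\ref{prop:leading}}

This proposition is not used in the proofs above.

\begin{proof}
For fixed $N$, the function $g=\max\{\bar\psi,-N\}$ lies in $\B$. Lemma~\ref{lem:compare} with
$A=R(e^{sg}\,\cdot\,)$ and $B=R$ gives $P(\bar\phi+sg)=s\mu(g)+O(s^2)$.
On the other hand, $P(\bar\phi+sg)\ge q\ge P(\bar\phi+s\bar\psi-p\tau)=0$. Hence $\mu(g)\ge0$.
Letting $N\to\infty$ proves the first claim.

By Theorem~\ref{thm:RPF}, $R(0,s)$ has an eigenfunction with eigenvalue $e^q$ that is bounded away from $0$ and
$\infty$. So for fixed $s$, Jensen's inequality gives
$$
e^{nq}\gg\mu(R(0,s)^n1)=\int e^{s\sum_{j<n}\bar\psi\circ F^j}d\mu\ge e^{ns\mu(\bar\psi)},
$$
whence $q\ge s\mu(\bar\psi)$. Finally, $|W|/s\ll\int|\bar\psi|(1-e^{-p\tau})\,d\mu\to0$ by dominated convergence.
\end{proof}

\section{Examples}\label{sec:ex}

The examples below satisfy the hypotheses of \cite[Theorem 4.1]{BTT19} and show that the corrections are needed.

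\subsection{Towers over a Bernoulli shift}

Fix $\beta,c\in(0,1)$. Let $F$ be the shift on $Y=\N^\N$, let $\tau(y)$ be the first symbol of $y$, and let $\mu$ be
the Bernoulli measure with $\mu(\tau>n)=cn^{-\beta}$ for all $n\ge1$. Put $\pi_n=\mu(\tau=n)>0$.
Let $f$ be the tower map on $X=\{(y,j):0\le j<\tau(y)\}$, so that $F$ is the first return map to the base.
Given a sequence $(\psi_n)$ that is bounded above, let $\phi=\log\pi_\tau$ and $\psi=\psi_\tau$ on the base, and
$\phi=\psi=0$ elsewhere.

Here $Rv(y)=\sum_n\pi_nv(ny)$. Thus $\|R_n\|\le\pi_n$ and $\|R^kv-\mu(v)\|\ll\theta^k\|v\|$, which gives (P1) and (P2).
Also $P(\bar\phi+s\bar\psi-u\tau)=\log\int e^{s\bar\psi-u\tau}d\mu$. If $q\ge0$, this has a unique zero $u\ge0$,
and we claim that $p=u$. Every $f$-invariant probability measure charges the base, so Abramov's formula and the
variational principle for $F$ give $p\le u$. For the converse, use the Bernoulli measures with weights
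$\pi_ne^{s\psi_n-u_Nn}$, $n\le N$, where $u_N$ makes these sum to $1$. Their projections to $X$ have free energy
$u_N$, and $u_N\to u$.

So $P(\phi)=0$, the scheme is liftable, and $p>0$ whenever $q>0$. The potential $\phi$ is null recurrent because
$\mu(\tau)=\infty$. In these examples \eqref{eq:idea} has no error term:
\begin{equation}\label{eq:exact}
e^q-1=\int e^{s\bar\psi}(1-e^{-p\tau})\,d\mu=\Psi(p)-W\ll p^\beta.
\end{equation}

\subsection{The constants and the second order term}

Take $\psi_n=1$. Both alternatives in (H2) hold, $q=s$ and $\Psi(p)=1-e^{-s}$, and we can take $a=\beta$.
By \eqref{eq:Psi}, $p\sim(q/(c\Gamma(1-\beta)))^{1/\beta}$, which determines $C$.

Now let $\beta=\frac9{10}$ and $c=\frac12$. Then
$$
c_H=\lim_{N\to\infty}\Big(1+c\sum_{n<N}n^{-\beta}-\frac{cN^{1-\beta}}{1-\beta}\Big)=1+c\,\zeta(\beta)<0,
$$
since $\zeta(\beta)<\beta/(\beta-1)=-9$. So $C_0<0$. Put $t=C_0C^{1/\beta}q^{(1-\beta)/\beta}$, so that
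$|t|\asymp q^{1/9}$. Equation \eqref{eq:Psi} becomes $1+Q=(1+\beta t(1+Q)^{1-\beta})^{-1/\beta}+o(t^2)$, and therefore
$$
Q=-t+\tfrac{3-\beta}{2}\,t^2+o(t^2).
$$
The second term has order $q^{2/9}$, which is not $O(q^{\beta a-\eps})=O(q^{0.81-\eps})$ for small $\eps$.

\subsection{The cross term}\label{ssec:heavy}

Take $\beta<\frac12$ and $\psi_n=C'-n^\gamma$, where $\gamma\in(\beta/2,\beta)$ and $C'\ge\mu(\tau^\gamma)$.
Then (H2)(ii) holds, as does (H2)(i) with this $\gamma$, and $q>0$ by the strict Jensen inequality.
The integrand in \eqref{eq:W} is everywhere at least $-(e^{sC'}-1)(1-e^{-p\tau})$, which integrates to $O(sp^\beta)$.
On $\{\tau>1/p\}$ it is positive and $\gg\min\{1,sp^{-\gamma}\}$. Hence $W>0$ for small $s$, and
\begin{equation}\label{eq:Wlower}
W\gg p^\beta\min\{1,sp^{-\gamma}\}.
\end{equation}

\vspace{1ex}\noindent{\bf Positive mean.} Let $C'>\mu(\tau^\gamma)$. Then $q\asymp s$, so \eqref{eq:exact} lets us
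take $a=\beta$, and Theorem~\ref{thm:main} gives $p^\beta\asymp q$. By \eqref{eq:Wlower}, $W\gg q^{2-\gamma/\beta}$,
while \eqref{eq:Psi} and \eqref{eq:exact} give $p^\beta/C=q+W+O(q^{2-\eps})$. Consequently
$$
\frac{p}{(Cq)^{1/\beta}}-1\gg q^{1-\gamma/\beta}.
$$
So the exponent $\kappa=1-\gamma/\beta$ that Theorem~\ref{thm:main} gives under (H2)(i) is sharp.
For $\gamma>\beta(1-\beta^2)$, the error bound in \eqref{eq:BTT} fails even with the correct $C$.

\vspace{1ex}\noindent{\bf Zero mean.} Let $C'=\mu(\tau^\gamma)$. Since $\mu(|\bar\psi|>x)\asymp x^{-\beta/\gamma}$ for
large $x$ and $1<\beta/\gamma<2$,
$$
e^q-1=\int(e^{s\bar\psi}-1-s\bar\psi)\,d\mu\asymp\int\min\{|s\bar\psi|,|s\bar\psi|^2\}\,d\mu\asymp s^{\beta/\gamma}.
$$
By \eqref{eq:exact}, $s\ll p^a$ holds with $a=\gamma$. Suppose that $p\sim(Cq)^{1/\beta}$.
Then $s\asymp p^\gamma$, so $W\gg p^\beta$ by \eqref{eq:Wlower}. But \eqref{eq:Psi} and \eqref{eq:exact} give
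$W=p^\beta/C-q+o(p^\beta)=o(p^\beta)$, a contradiction. Thus \eqref{eq:BTT} fails here already at leading order.
This shows that $W$ cannot be dropped under (H2)(ii), nor the condition $\gamma<a$ under (H2)(i).

\begin{thebibliography}{BTT21}

\bibitem[AD01]{AD01} J.\ Aaronson, M.\ Denker,
Local limit theorems for partial sums of stationary sequences generated by Gibbs-Markov maps,
\emph{Stoch.\ Dyn.} \textbf{1} (2001) 193--237.

\bibitem[BTT19]{BTT19} H.\ Bruin, D.\ Terhesiu, M.\ Todd,
The pressure function for infinite equilibrium measures,
\emph{Israel J.\ Math.} \textbf{232} (2019) 775--826; arXiv:1711.05069.

\bibitem[BTT21]{BTT21} H.\ Bruin, D.\ Terhesiu, M.\ Todd,
Pressure function and limit theorems for almost Anosov flows,
\emph{Comm.\ Math.\ Phys.} \textbf{382} (2021) 1--47; arXiv:1811.08293.

\bibitem[GM96]{GM96} P.\ W.\ Glynn, S.\ P.\ Meyn,
A Liapounov bound for solutions of the Poisson equation,
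\emph{Ann.\ Probab.} \textbf{24} (1996) 916--931.

\bibitem[G10]{G10} S.\ Gou\"ezel,
Characterization of weak convergence of Birkhoff sums for Gibbs-Markov maps,
\emph{Israel J.\ Math.} \textbf{180} (2010) 1--41.

\bibitem[ITT23]{ITT23} G.\ Iommi, D.\ Terhesiu, M.\ Todd,
H\"older continuity of measures for heavy tail potentials,
arXiv:2308.14485.

\bibitem[K17]{K17} B.\ R.\ Kloeckner,
Effective perturbation theory for simple isolated eigenvalues of linear operators,
arXiv:1703.09425.

\bibitem[L93]{L93} A.\ Lopes,
The zeta function, non differentiability of pressure, and the critical exponent of transition,
\emph{Adv.\ Math.} \textbf{101} (1993) 133--165.

\bibitem[MU01]{MU01} R.\ D.\ Mauldin, M.\ Urba\'nski,
Gibbs states on the symbolic space over an infinite alphabet,
\emph{Israel J.\ Math.} \textbf{125} (2001) 93--130.

\bibitem[S99]{S99} O.\ Sarig,
Thermodynamic formalism for countable Markov shifts,
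\emph{Ergod.\ Th.\ and Dyn.\ Sys.} \textbf{19} (1999) 1565--1593.

\bibitem[S02]{S02} O.\ Sarig,
Subexponential decay of correlations,
\emph{Invent.\ Math.} \textbf{150} (2002) 629--653.

\bibitem[S03]{S03} O.\ Sarig,
Existence of Gibbs measures for countable Markov shifts,
\emph{Proc.\ Amer.\ Math.\ Soc.} \textbf{131} (2003) 1751--1758.

\bibitem[S06]{S06} O.\ Sarig,
Continuous phase transitions for dynamical systems,
\emph{Comm.\ Math.\ Phys.} \textbf{267} (2006) 631--667.

\bibitem[Sc68]{Sc68} P.\ J.\ Schweitzer,
Perturbation theory and finite Markov chains,
\emph{J.\ Appl.\ Probab.} \textbf{5} (1968) 401--413.

\bibitem[T15]{T15} D.\ Terhesiu,
Improved mixing rates for infinite measure preserving transformations,
\emph{Ergod.\ Th.\ and Dyn.\ Sys.} \textbf{35} (2015) 585--614.

\end{thebibliography}
\end{document}
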